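\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cN{\mathcal{N}}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Means in manifolds: short proofs]{Means in manifolds: short proofs of generic uniqueness and of convergence of annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Consider $N$ points in a complete Riemannian manifold of dimension~$d$. Arnaudon and Miclo proved that their $p$-mean is unique for almost every configuration, when $p>1$, and also when $p=1$, $d>1$ and $N>2$. We give a short elementary proof. It uses neither Sard's theorem, nor Rademacher's theorem, nor any information on the cut locus, and it shows that the exceptional configurations have Hausdorff dimension at most $Nd-1$.

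For compact manifolds we also reprove the convergence of their annealing process to the set of $p$-means. One $L^2$ estimate replaces two coupled entropy estimates, and the manifold need not be a symmetric space.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A $p$-mean of a probability measure on a Riemannian manifold is a point which minimizes the average $p$-th power of the distance. It is called a median when $p=1$. For $p>1$ it is unique if the measure is carried by a small enough ball (Kendall~\cite{Kendall} for $p=2$, Afsari~\cite{Afsari} in general). Without such a restriction uniqueness often fails: on a noncontractible complete manifold, the measures with several means are dense~\cite{HL}. Nevertheless Arnaudon and Miclo~\cite[Theorem~2.1]{AM} proved that almost every configuration of $N$ points has only one $p$-mean. Medians in compact manifolds had been treated before by Yang~\cite{Yang}.

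The proof in~\cite{AM} reduces to a compact manifold, parametrizes the critical configurations, applies Sard's theorem to obtain smooth branches of critical points, and shows that the critical values along two branches cross transversally. For $p=1$ three cases are distinguished, according to how many of two competing medians are data points. For $p=2$ and a compact manifold, a shorter route is provided by Kim and Pass~\cite[Lemmas~3.1 and~3.3]{KP}. They show that means avoid the cut loci of the data, and deduce that the mean is unique wherever the minimal value is differentiable in one data point. Rademacher's theorem then applies. They extend this to $C^2$ strictly convex functions of the distance, which leaves out medians.

In Section~\ref{S2} we prove the whole theorem (Theorem~\ref{T1}) from first principles. As in~\cite{AM} and~\cite{KP}, a minimizer is recognized from a gradient with respect to the data. However we never need to differentiate the minimizers, the minimal value, or the distance between distant points. Each minimizer gives an explicit function which touches the minimal value from above; this is Calabi's barrier device~\cite{Calabi}, see also~\cite[Proposition~6]{McCann}. Two such functions can have different partial derivatives only on countably many Lipschitz graphs, by a cone argument of a few lines. Arguments of this type are classical, see Erd\H os~\cite{Erdos} and Zaj\'\i\v cek~\cite{Zajicek} for nearest points in closed sets. This settles the case $p>1$. Since only partial derivatives are compared, the same barriers work for $p=1$, whether or not the medians are data points. It then remains, as in~\cite{Yang} and~\cite{AM}, to discard the configurations carried by one geodesic.

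Sections~\ref{S3} and~\ref{S4} are independent of Section~\ref{S2}. They concern the approximation results~\cite[Theorems~3.2 and~4.3]{AM}, originally obtained from a logarithmic Sobolev inequality and a system of differential inequalities for two entropies. We use instead the $L^2$ and spectral gap method of Holley, Kusuoka and Stroock~\cite{HKS}, which Arnaudon and Miclo later applied to other algorithms, with jumps, in~\cite{AM-circle} and~\cite{AM-gen}. The simplification comes from applying it to the joint law of the position and the current sample. The error caused by the random drift is then absorbed after one integration by parts (Theorems~\ref{T2} and~\ref{T3}).

All manifolds are connected and without boundary. Statement numbers in~\cite{AM} and~\cite{KP} are those of the arXiv versions.

\section{Uniqueness of the $p$-mean for almost all finite configurations}\label{S2}

Let $M$ be a complete Riemannian manifold of dimension $d$, with distance $\rho$, and let $p\in[1,\infty)$. For $x=(x_1,\ldots,x_N)\in M^N$ put
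\begin{equation}\label{F}
F(x)=\min_{y\in M}\sum_{k=1}^N\rho^p(x_k,y).
\end{equation}
The minimum is attained because closed balls are compact. The minimizers are the $p$-means of the measure $\mu(x)=\frac1N\sum_k\delta_{x_k}$.

\begin{thm}\label{T1}
Suppose that $p>1$, or that $d>1$ and $N>2$. The set of $x\in M^N$ for which $\mu(x)$ has more than one $p$-mean has Hausdorff dimension at most $Nd-1$. In particular it has Lebesgue measure $0$.
\end{thm}

\begin{remark}
The bound on the dimension is attained by pairs of antipodal points in a circle. For $p=1$ some restriction is needed, since every point of a minimal geodesic is a median of its two ends.
\end{remark}

Let $f$ be any real function on an open set $\Omega\subset\RR^D$. A \emph{barrier} for $f$ at $a\in\Omega$ is a Lipschitz function $\varphi$, defined near $a$, such that $\varphi\ge f$ and $\varphi(a)=f(a)$. We call $a$ a \emph{corner} of $f$ if there are two barriers $\varphi,\psi$ at $a$ and an index $i$ such that $\partial_i\varphi(a)$ and $\partial_i\psi(a)$ exist and differ.

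\begin{lemma}\label{L1}
The set of corners of $f$ has Hausdorff dimension at most $D-1$.
\end{lemma}

\begin{proof}
Let $a$ be a corner, say $\partial_i\varphi(a)<q<\partial_i\psi(a)$ with $q$ rational. Put $g(b)=f(b)-qb_i$, and write $\hat h$ for the vector $h\in\RR^D$ with its $i$-th coordinate deleted. Since $\varphi$ is Lipschitz, as $h\to0$ we have
$$
g(a+h)-g(a)\le(\partial_i\varphi(a)-q)\,h_i+o(|h_i|)+O(|\hat h|),
$$
and likewise with $\psi$. Using $\varphi$ for $h_i>0$ and $\psi$ for $h_i<0$, we find an integer $n\ge1$ such that
\begin{equation}\label{cone}
g(a+h)<g(a)\qquad\text{whenever } a+h\in\Omega \text{ and } n|\hat h|<|h_i|<1/n.
\end{equation}
Now fix $i,q,n$ and an integer $j$, and let $E$ be the set of all $a\in\Omega$ which satisfy~\eqref{cone} and $j\le na_i<j+1$. If $a$ and $a+h$ both belong to $E$ then $|h_i|\le n|\hat h|$, since otherwise $g(a+h)<g(a)<g(a+h)$. So $E$ is the graph of a Lipschitz function on a subset of $\RR^{D-1}$. These countably many graphs cover the corners.
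\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Cover $M^N$ by countably many products of charts of $M$. By Lemma~\ref{L1} it is enough to consider points $x$ which are not corners of $F$ in any of them.

Let $y$ be a $p$-mean of $\mu(x)$. For each $k$ write $y=\exp_{x_k}(r_ku_k)$, with $r_k=\rho(x_k,y)$ and $|u_k|=1$. For a small $\e>0$ put $c_k=\exp_{x_k}(\e r_ku_k)$ and
$$
\varphi(\xi)=\sum_{k=1}^N\bigl(\rho(\xi_k,c_k)+\rho(c_k,y)\bigr)^p,\qquad \xi\in M^N.
$$
Then $\varphi(\xi)\ge\sum_k\rho^p(\xi_k,y)\ge F(\xi)$, with equalities at $\xi=x$, so $\varphi$ is a barrier for $F$ at $x$. If $r_k>0$, the point $c_k$ is close to $x_k$ and distinct from it, so by the Gauss lemma $\rho(\cdot,c_k)$ is smooth near $x_k$, with gradient $-u_k$ at $x_k$. The gradient of $\varphi$ at $x$ in the $k$-th variable is thus $-p\,r_k^{p-1}u_k$. This remains true if $r_k=0$ and $p>1$, since the $k$-th term is then $\rho^p(\xi_k,x_k)$.

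Let $y'=\exp_{x_k}(r'_ku'_k)$ be a second $p$-mean, written in the same way. As $x$ is not a corner, comparing the two barriers gives
\begin{equation}\label{same}
r_k^{p-1}u_k=(r'_k)^{p-1}u'_k\qquad\text{if } p>1 \text{ or } x_k\notin\{y,y'\}.
\end{equation}

If $p>1$, this implies $r_1=r'_1$ and $r_1u_1=r'_1u'_1$. Hence $y=y'$, as required.

Suppose now that $p=1$ and $y\ne y'$. Extend a minimal segment from $y$ to $y'$ to a geodesic $\gamma:\RR\to M$. We claim that every $x_k$ lies on $\gamma$. This is clear if $x_k\in\{y,y'\}$. Otherwise $u_k=u'_k$ by~\eqref{same}, so one of the two medians, say $y$, lies on a minimal geodesic from $x_k$ to the other. The path which follows this geodesic from $x_k$ to $y$, and then the chosen segment from $y$ to $y'$, has length $\rho(x_k,y')$. It is therefore an unbroken geodesic, hence a part of $\gamma$, and the claim follows.

Consequently $x$ belongs to the image of the smooth map
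$$
SM\times\RR^{N-1}\to M^N,\qquad
\bigl((z,u),t_2,\ldots,t_N\bigr)\mapsto\bigl(z,\exp_z(t_2u),\ldots,\exp_z(t_Nu)\bigr),
$$
where $SM$ is the unit tangent bundle. This image has Hausdorff dimension at most
$$
(2d-1)+(N-1)=Nd-(N-2)(d-1),
$$
which is at most $Nd-1$ since $d>1$ and $N>2$.
\end{proof}

The probabilistic form of the theorem follows at once.

\begin{cor}
Under the assumption of Theorem~\ref{T1}, if a random point $X$ of $M^N$ has a density, then $\mu(X)$ almost surely has exactly one $p$-mean. For an i.i.d.\ sequence in $M$ with a density, almost surely the $p$-mean of the first $n$ terms is unique for all $n\ge1$ if $p>1$, and for all $n\ge3$ if $p=1$ and $d>1$.
\end{cor}

\section{Minimizing an averaged cost by simulated annealing}\label{S3}

From now on $M$ is compact, with volume $1$. Let $U:M\to\RR$ be continuous, and define
\begin{equation}\label{cU}
c(U)=2\sup_{\theta,\theta'\in M}\ \inf_{\phi}\Bigl(\max U\circ\phi-U(\theta)-U(\theta')+\min_MU\Bigr),
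\end{equation}
where $\phi$ runs over the continuous paths from $\theta$ to $\theta'$. Fix $k>c(U)$ and put $\beta_t=k^{-1}\ln(1+t)$. The letter $C$ denotes positive constants which may change from line to line.

For $t\ge2$ we are given a cost $\kappa_t(\theta,y)$ on $M\times M$ and a probability measure $\nu_t(dy)=n_t(y)\,\omega(dy)$, where $\omega$ is a fixed probability measure on $M$ and $n_t>0$. The functions $\kappa$ and $n$ are jointly continuous and $C^1$ in $t$, and $\kappa$ is smooth in $\theta$. The operators $\nabla$, $\Div$ and $\Delta$ always act on $\theta$, and at time $t$ we write
$$
\bar f(\theta)=\int_Mf(\theta,y)\,\nu_t(dy).
$$
We assume that
\begin{gather}
|\kappa_t|+|\nabla\kappa_t|+|\nabla^2\kappa_t|\le C\ln^2(1+t),\qquad
|\partial_t\kappa_t|+|\partial_t\ln n_t|\le\frac C{1+t},\label{A1}\\
U_t:=\bar\kappa_t\to U\quad\text{uniformly as } t\to\infty.\label{A2}
\end{gather}
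The setting of~\cite[Section~3]{AM} is the case where $\kappa_t$ does not depend on $t$ and $n_t=1$.

The process $Y_t$ is constant between the jump times of a Poisson process of intensity $1+t$. At such a time $t$ it is replaced by an independent sample of $\nu_t$. Given $Y$, the process $\Theta_t$ is a Brownian motion on $M$ with drift $-\beta_t\nabla\kappa_t(\cdot,Y_t)$. Thus $(\Theta_t,Y_t)$ is a Markov process with generator
\begin{equation}\label{gen}
L_tf=\tfrac12\Delta f-\beta_t\langle\nabla\kappa_t,\nabla f\rangle+(1+t)(\bar f-f).
\end{equation}
We will compare its law with the probability measure
$$
\pi_t(d\theta,dy)=\mu_t(\theta)\,d\theta\,\nu_t(dy),\qquad \mu_t=Z_t^{-1}e^{-2\beta_tU_t}.
$$

We need only a rough form of the spectral gap estimate of~\cite{HKS}, and we include its proof by the usual path argument.

\begin{lemma}\label{L2}
For each $c>c(U)$ there are $\delta,C>0$ with the following property. If $\beta\ge0$, $V$ is continuous and $\|V-U\|_\infty\le\delta$, then the probability measure $\mu=Z^{-1}e^{-2\beta V}d\theta$ satisfies
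$$
\Var_\mu(g)\le Ce^{c\beta}\int_M|\nabla g|^2\,d\mu\qquad\text{for all } g\in H^1(M).
$$
\end{lemma}

\begin{proof}
We may assume $\min U=0$. Let $\delta=(c-c(U))/18$. Cover $M$ by finitely many open balls $B_i$, with radii less than the injectivity radius, on each of which $U$ oscillates by at most $\delta$. Let $u_i$ be the value of $U$ at the centre of $B_i$. Join the centres of $B_i$ and $B_j$ by a path on which $U\le u_i+u_j+c(U)/2+\delta$, and let $G_{ij}$ be the union of the balls of the cover which meet this path. Then
$$
V\ge u_i-2\delta\ \text{ on } B_i,\qquad V\le u_i+u_j+c(U)/2+3\delta\ \text{ on } G_{ij}.
$$
The unweighted Poincar\'e inequality holds on each ball, and it passes to the union of two overlapping open sets. So it holds on the connected set $G_{ij}\supset B_i\cup B_j$, and
\begin{align*}
\int_{B_i\times B_j}\bigl(g(\theta)-g(\theta')\bigr)^2\mu(d\theta)\mu(d\theta')
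&\le CZ^{-2}e^{-2\beta(u_i+u_j-4\delta)}\int_{G_{ij}}|\nabla g|^2\,d\theta\\
&\le CZ^{-1}e^{(c(U)+14\delta)\beta}\int_M|\nabla g|^2\,d\mu.
\end{align*}
On a ball $B_i$ containing a minimizer of $U$ we have $V\le2\delta$, whence $Z^{-1}\le Ce^{4\delta\beta}$. Summing over $i$ and $j$ gives the result.
\end{proof}

\begin{prop}\label{P1}
Start the process at a time $t_0\ge2$ from a smooth positive density with respect to $d\theta\,\omega(dy)$, and let $f_t$ be the density of $(\Theta_t,Y_t)$ with respect to $\pi_t$. Then
$$
\chi_t:=\int(f_t-1)^2\,d\pi_t\to0\qquad\text{as } t\to\infty.
$$
\end{prop}

\begin{proof}
We first check regularity, on a bounded time interval. The density $q_t$ of $\Theta_t$ is bounded, by the maximum principle applied conditionally on $Y$. Decomposing according to the last jump of $Y$, we see that the joint density $m_t=f_t\mu_tn_t$ solves, for each $y$, the forward equation
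$$
\partial_tm_t=\tfrac12\Delta m_t+\beta_t\Div(m_t\nabla\kappa_t)+(1+t)(q_tn_t-m_t).
$$
This is a heat equation with bounded lower order coefficients, bounded source and smooth initial value. By the standard energy estimates, $m$, $\partial_tm$, $\nabla m$ and $\nabla^2m$ are square integrable in $(t,\theta)$, uniformly in $y$. So $\chi_t$ is locally absolutely continuous, and the following computation is valid for almost every $t$.

Write $f=f_t$, and $\|\cdot\|$ for the norm of $L^2(\pi_t)$. Since $1+\chi_t=\|f\|^2=\int m_t^2(\mu_tn_t)^{-1}\,d\theta\,d\omega$, we have
\begin{equation}\label{der}
\chi_t'=2\int fL_tf\,d\pi_t-\int f^2\,\partial_t\ln(\mu_tn_t)\,d\pi_t.
\end{equation}
The drift in~\eqref{gen} equals $-\beta_t\nabla U_t+v$, where $v=\beta_t\nabla(U_t-\kappa_t)$. Put
$$
w=\mu_t^{-1}\Div(\mu_tv)=\Div v-2\beta_t\langle\nabla U_t,v\rangle.
$$
Integration by parts in $\theta$ gives
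\begin{equation}\label{ipp}
2\int fL_tf\,d\pi_t=-\|\nabla f\|^2-2(1+t)\|f-\bar f\|^2-\int f^2w\,d\pi_t.
\end{equation}
The key point is that $\bar v=0$, hence $\bar w=0$. Therefore
\begin{equation}\label{key}
\begin{split}
\Bigl|\int f^2w\,d\pi_t\Bigr|=\Bigl|\int\bigl(f^2-(\bar f)^2\bigr)w\,d\pi_t\Bigr|
&\le2\|w\|_\infty\|f\|\,\|f-\bar f\|\\
&\le(1+t)\|f-\bar f\|^2+\frac{\|w\|_\infty^2}{1+t}\|f\|^2.
\end{split}
\end{equation}
By~\eqref{A1} we have $\|w\|_\infty\le C\ln^6(1+t)$ and
$$
|\partial_t\ln(\mu_tn_t)|\le4\|\partial_t(\beta_tU_t)\|_\infty+|\partial_t\ln n_t|\le\frac{C\ln^3(1+t)}{1+t}.
$$
So \eqref{der}, \eqref{ipp} and~\eqref{key} yield
\begin{equation}\label{ineq}
\chi_t'\le-\|\nabla f\|^2-\|f-\bar f\|^2+\e_t(1+\chi_t),\qquad \e_t=\frac{C\ln^{12}(1+t)}{1+t}.
\end{equation}

Choose $c$ with $c(U)<c<k$. By~\eqref{A2}, Lemma~\ref{L2} applies to $V=U_t$ for large $t$. Since $\|\nabla\bar f\|\le\|\nabla f\|$, it gives
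$$
\chi_t=\Var_{\mu_t}(\bar f)+\|f-\bar f\|^2\le b_t^{-1}\bigl(\|\nabla f\|^2+\|f-\bar f\|^2\bigr),\qquad b_t=C^{-1}(1+t)^{-c/k}.
$$
Thus $\chi_t'\le-b_t\chi_t+\e_t(1+\chi_t)$. As $c<k$, we have $\e_t=o(b_t)$ and $\int^\infty b_t\,dt=\infty$. For any $\eta\in(0,1)$ it follows that $\chi_t'\le-\frac12b_t(\chi_t-\eta)$ for large $t$, and so $\limsup\chi_t\le\eta$.
\end{proof}

\begin{thm}\label{T2}
Assume~\eqref{A1}, \eqref{A2} and $k>c(U)$. Whatever the law of $(\Theta_2,Y_2)$, every neighbourhood $\cN$ of the set of minimizers of $U$ satisfies
$$
\lim_{t\to\infty}\PP[\Theta_t\in\cN]=1.
$$
\end{thm}

\begin{proof}
Choose $\delta>0$ such that $U\ge\min U+4\delta$ outside $\cN$. As soon as $\|U_t-U\|_\infty\le\delta$,
$$
\mu_t(M\setminus\cN)\le\frac{e^{-2\delta\beta_t}}{\vol\{U<\min U+\delta\}},
$$
which tends to $0$. For a process started as in Proposition~\ref{P1}, the Cauchy--Schwarz inequality then gives
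$$
\PP[\Theta_t\notin\cN]^2\le(1+\chi_t)\,\mu_t(M\setminus\cN)\to0.
$$

In general, let $\eta>0$ and take $t_0$ so large that $Y$ jumps during $(2,t_0]$ with probability at least $1-\eta$. On this event the law of $(\Theta_{t_0},Y_{t_0})$ is absolutely continuous with respect to $d\theta\,\omega(dy)$, because given $Y$ the process $\Theta$ is a Brownian motion with bounded drift. So the law at time $t_0$ is within $2\eta$, in total variation, of a law with a smooth positive density. A Markov evolution does not increase this distance, hence $\limsup\PP[\Theta_t\notin\cN]\le2\eta$.
\end{proof}

\section{Application to the search for $p$-means in compact manifolds}\label{S4}

Let $\nu$ be any probability measure on the compact manifold $M$, let $p\ge1$, and take
$$
U(\theta)=\int_M\rho^p(\theta,z)\,\nu(dz),
$$
whose minimizers are the $p$-means of $\nu$. Let $h_s(\theta,z)$ be the heat kernel of $\frac12\Delta$. As in~\cite{AM}, we use the estimates of Hsu~\cite{Hsu}: on a compact manifold, $|\nabla h_s|\le Cs^{-1}h_s$ and $|\nabla^2h_s|\le Cs^{-2}h_s$ for $0<s\le1$. Together with the heat equation they give
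\begin{equation}\label{heat}
|\nabla h_s|+|\nabla^2h_s|+|\partial_sh_s|\le Cs^{-2}h_s,\qquad 0<s\le1.
\end{equation}
Put $s_t=1/\ln(1+t)$, let $\omega$ be the volume measure, and define
\begin{equation}\label{reg}
\kappa_t(\theta,y)=\int_Mh_{s_t}(\theta,z)\rho^p(z,y)\,dz,\qquad
n_t(y)=\int_Mh_{s_t}(y,z)\,\nu(dz).
\end{equation}
When $M$ is a symmetric space, \eqref{gen} is now the generator of the process in~\cite[Theorem~4.3]{AM}.

\begin{thm}\label{T3}
Let $k>c(U)$ and $\beta_t=k^{-1}\ln(1+t)$, and let $(\Theta_t,Y_t)$ be given by~\eqref{gen} and~\eqref{reg}, with any initial law. Then $\PP[\Theta_t\in\cN]\to1$ for every neighbourhood $\cN$ of the set of $p$-means of $\nu$. In particular, if $\nu$ has only one $p$-mean, $\Theta_t$ converges to it in probability.
\end{thm}

\begin{proof}
For $t\ge2$ we have $s_t\le1$, $s_t^{-2}=\ln^2(1+t)$ and $|s_t'|s_t^{-2}=1/(1+t)$. Since $\rho^p$ is bounded, \eqref{heat} gives~\eqref{A1}. Next,
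$$
U_t(\theta)=\int_M(P_{s_t}\rho^p)(\theta,z)\,\nu(dz),
$$
where $P_s$ is the heat semigroup of $M\times M$. Since $\rho^p$ is continuous, $P_s\rho^p\to\rho^p$ uniformly as $s\to0$, which gives~\eqref{A2}. So Theorem~\ref{T2} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Afsari}
B.~Afsari, \emph{Riemannian $L^p$ center of mass: existence, uniqueness, and convexity}, Proc. Amer. Math. Soc. \textbf{139} (2011), 655--673.

\bibitem{AM}
M.~Arnaudon and L.~Miclo, \emph{Means in complete manifolds: uniqueness and approximation}, ESAIM Probab. Stat. \textbf{18} (2014), 185--206; arXiv:1207.3232.

\bibitem{AM-gen}
M.~Arnaudon and L.~Miclo, \emph{A stochastic algorithm finding generalized means on compact manifolds}, Stochastic Process. Appl. \textbf{124} (2014), 3463--3479; arXiv:1305.6295.

\bibitem{AM-circle}
M.~Arnaudon and L.~Miclo, \emph{A stochastic algorithm finding $p$-means on the circle}, Bernoulli \textbf{22} (2016), 2237--2300; arXiv:1301.7156.

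\bibitem{Calabi}
E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{Erdos}
P.~Erd\H os, \emph{On the Hausdorff dimension of some sets in Euclidean space}, Bull. Amer. Math. Soc. \textbf{52} (1946), 107--109.

\bibitem{HKS}
R.~Holley, S.~Kusuoka and D.~Stroock, \emph{Asymptotics of the spectral gap with applications to the theory of simulated annealing}, J. Funct. Anal. \textbf{83} (1989), 333--347.

\bibitem{Hsu}
E.~P. Hsu, \emph{Estimates of derivatives of the heat kernel on a compact Riemannian manifold}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3739--3744.

\bibitem{HL}
S.~F. Huckemann and A.~Lytchak, \emph{Dense uniqueness and dense nonuniqueness of Fr\'echet means}, preprint (2026), arXiv:2610.11946.

\bibitem{Kendall}
W.~S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. (3) \textbf{61} (1990), 371--406.

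\bibitem{KP}
Y.-H. Kim and B.~Pass, \emph{Multi-marginal optimal transport on Riemannian manifolds}, Amer. J. Math. \textbf{137} (2015), 1045--1060; arXiv:1303.6251.

\bibitem{McCann}
R.~J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. \textbf{11} (2001), 589--608.

\bibitem{Yang}
L.~Yang, \emph{Some properties of Fr\'echet medians in Riemannian manifolds}, preprint (2011), arXiv:1110.3899.

\bibitem{Zajicek}
L.~Zaj\'\i\v cek, \emph{On the points of multivaluedness of metric projections in separable Banach spaces}, Comment. Math. Univ. Carolin. \textbf{19} (1978), 513--523.

\end{thebibliography}

\end{document}
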